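# Convex Recovery and Minimax Denoising: Equivalence, Geometry, and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a prediction of Donoho, Johnstone, and Montanari: *the number of Gaussian measurements that a convex regularizer needs to recover a signal equals the minimax risk with which it denoises that signal*. This has been known only under structural conditions on the regularizer, with errors that can grow with the dimension. We prove it for every convex regularizer, at every signal that does not minimize it. The expected number of measurements and the risk differ by at most 1/2, and this constant is optimal. Equivalently, the standard subdifferential bound on the statistical dimension is never off by more than 1. For a sum of $k$ regularizers, weights fixed in advance need on average at most $k$ more measurements than the best weights in hindsight. We also show that penalized and constrained least squares agree up to $k\sigma^2$ for every design and noise level. The proofs combine the Gaussian distance to a scaled subdifferential with Gromov's waist inequality.

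## I. Introduction

Convex regularizers are used for two basic tasks: recovering a structured signal from few linear measurements, and removing noise from it. The first is judged by a number of measurements and the second by a mean squared error. Donoho, Johnstone, and Montanari [2] predicted that these two numbers coincide. This paper shows that they do, to within half a measurement.

**Recovery.** Let $x^\star\in\mathbb R^n$, let $f$ be convex, and let $A_m$ consist of the first $m$ rows of an $n\times n$ matrix with i.i.d. standard Gaussian entries. We write $M(f,x^\star)$ for the smallest $m$ such that $x^\star$ is the unique solution of
$$
\underset{x}{\text{minimize}}\ \ f(x)\qquad\text{subject to}\quad A_mx=A_mx^\star. \tag{1}
$$
Thus (1) succeeds exactly when $m\ge M(f,x^\star)$.

**Denoising.** Suppose instead that we observe $y=x^\star+\sigma g$, where $g\sim\mathcal N(0,I_n)$. The denoiser associated with $f$ and its minimax risk at $x^\star$ are
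$$
\hat x_{t,\sigma}:=\arg\min_x\ \tfrac12\|y-x\|^2+\sigma t f(x),
\qquad
R(f,x^\star):=\inf_{t>0}\,\sup_{\sigma>0}\frac{\mathbb E\|\hat x_{t,\sigma}-x^\star\|^2}{\sigma^2}. \tag{2}
$$
Norms without a subscript are Euclidean. We consider two questions:

- *Does $R(f,x^\star)$ give the number of measurements for every convex regularizer?*
- *How large can the discrepancy be?*

### A. Overview of the Approach and Main Results

Our starting point is the method that Mota, Deligiannis, and Rodrigues [1], following [3], [4], used for compressed sensing with prior information $w$. For $f=\|\cdot\|_1+\beta\|\cdot-w\|_1$, they bound the number of measurements through the distance from $g$ to a scaled subdifferential. They freeze the scale $t$ before taking the expectation,
$$
\mathbb E\,\inf_{t\ge0}\operatorname{dist}\big(g,t\,\partial f(x^\star)\big)^2
\ \le\ \inf_{t\ge 0}\,\mathbb E\operatorname{dist}\big(g,t\,\partial f(x^\star)\big)^2, \tag{3}
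$$
and they choose the weight $\beta$ that minimizes the resulting bound.

The left side of (3) locates the phase transition of (1) [5], and the right side equals $R(f,x^\star)$ [6]. Our questions therefore concern the loss in (3). They are stated as open problems in this form in [7].

We treat scale and weight as a single parameter $(t,t\beta)$. The squared distance is jointly convex in this parameter and in $g$. We show that freezing $k$ parameters of such a function costs at most $k$ in expectation.

**Overview of results.**

- The loss in (3) is at most $1$ for every subdifferential, and at most $k$ with $k$ regularizers. Both constants are optimal.
- Weights that minimize the frozen bound are within $k$ measurements, on average, of weights chosen after seeing the matrix.
- With $k$ convex constraints and Gaussian noise, deterministic Lagrange multipliers reproduce the constrained least squares fit up to mean squared error $k\sigma^2$.
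- As applications, we prove the formula of [2] for total variation on grids of any dimension, and we remove a polynomial term from a known risk bound for penalized trend filtering.

**A representative result.** The following is the real-valued case of Theorem 4.

**Theorem 1 (Recovery and denoising: simplified).** *Let $f:\mathbb R^n\to\mathbb R$ be convex, and suppose $x^\star$ does not minimize $f$. Then*
$$
\big|\,\mathbb E\,M(f,x^\star)-R(f,x^\star)\,\big|\le\tfrac12 .
$$

The assumption on $x^\star$ cannot be dropped: $f=\|\cdot\|^2$ and $x^\star=0$ give $M=0$ and $R=n$.

**A numerical example.** Take $f=\|\cdot\|_1$, $n=1000$, and a signal with $10$ nonzero entries. The right side of (3) is about $61.24$ [7, Table I]. The error estimate of [5] allows a loss of $20$ in (3). Theorem 1 places $\mathbb E M$ between $60.7$ and $61.8$.

### B. Outline

Section II reviews earlier work. Section III collects known tools and explains the geometry. Section IV states the main results, and Section V gives examples and applications. Section VI contains the main proofs. The remaining proofs are in the appendices.

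## II. Related Work

The link between undersampling and minimax denoising was found for sparse vectors in [12]. It was proposed as a general formula in [2], on the basis of approximate message passing and experiments, and was examined for low-rank matrices in [13]. Oymak and Hassibi [6] and Amelunxen, Lotz, McCoy, and Tropp [5] reduced its signal-by-signal form for convex programs to the sharpness of (3). That is the form we settle. We do not study message passing or nonconvex denoisers.

Three estimates of the loss in (3) are closest to ours.

1. For a norm $f$, the loss is at most $2\sup_{u\in\partial f(x^\star)}\|u\|/f(x^\star/\|x^\star\|)$ [5, Thm. 4.3]. This gives $2\sqrt{n/s}$ for the $\ell_1$-norm at an $s$-sparse vector. For total variation and $\ell_1$-analysis penalties the expression can exceed $n$ [7].
2. Foygel and Mackey [8, Prop. 1] assume *weak decomposability*: some $u_0\in\partial f(x^\star)$ is orthogonal to $\partial f(x^\star)-u_0$. They bound the loss for unsquared distances by $6$. The resulting error in (3) has the order of the square root of its left side. Zhang, Xu, Cai, and Lai [9] verified the assumption for one-dimensional total variation. It can fail for $\ell_1$-analysis penalties [7].
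3. Daei, Haddadi, Amini, and Lotz [7] bound the loss in terms of the Gaussian width and a parameter of the subdifferential. Their bound is $o(n)$ under further conditions.

Our bound is $1$ and needs no structural condition. Numerical evidence that bounds derived from (3) are accurate for analysis penalties appears in [7], [14]. Recent results on conic intrinsic volumes [19], [20] concern the shape of the phase transition, whereas ours concerns its location.

For several regularizers, a suitably normalized maximum is known to be the best combination [15], [16]. Forming it requires the value of each regularizer at $x^\star$. Sums and maxima are compared numerically in [16]. Theorem 5 shows that a fixed weighted sum is always within $k$ measurements of the maximum.

A similar gap appears in statistics. Guntuboyina, Lieu, Chatterjee, and Sen [17] bound the risk of constrained trend filtering of order $r$ by a multiple of $\sigma^2(s+1)\log(en/(s+1))$, for splines with $s$ separated knots. Their bound for the penalized estimator has an additional term $\sigma^2(s+1)^{2r}$ when $r\ge2$. Ortelli and van de Geer [18] avoid that term for $r\le4$, at the price of further logarithmic factors. Corollary 2 removes it for all $r$ without that price, although our tuning parameter is less explicit than theirs.

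## III. The Geometry of Parameter Selection

### A. Known Results and Tools

**Descent cones.** Let $T_f(x^\star)$ be the cone generated by $\{x-x^\star:f(x)\le f(x^\star)\}$. Problem (1) has the unique solution $x^\star$ if and only if $T_f(x^\star)\cap\operatorname{null}(A_m)=\{0\}$ [4]. For a convex cone $C$ with polar $C^\circ$, set
$$
M(C):=\min\{m:\ C\cap\operatorname{null}(A_m)=\{0\}\},\qquad
\delta(C):=\mathbb E\operatorname{dist}(g,C^\circ)^2 .
$$
The number $\delta(C)$ is the *statistical dimension* of $C$. Recall that $\operatorname{dist}(g,C^\circ)=\sup\{g^\top z:z\in C,\ \|z\|\le1\}$.

**Proposition 1** ([21, Thm. 23.7]). *Let $f$ be proper and convex. If $\partial f(x^\star)\neq\emptyset$ and $x^\star$ does not minimize $f$, then $T_f(x^\star)^\circ$ is the closure of $\bigcup_{t\ge0}t\,\partial f(x^\star)$.*

**From cones to probabilities.** A closed convex cone $C\subseteq\mathbb R^n$ has intrinsic volumes $v_0,\dots,v_n\ge0$, which satisfy $\sum_jv_j=1$ and $\sum_j jv_j=\delta(C)$.

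**Proposition 2** ([22, Sec. 6.5], [5, Sec. 5 and Thm. 7.1]). *Let $C$ be a closed convex cone that is not a subspace. For $0\le m\le n$,*
$$
\mathbb P\big(M(C)>m\big)=2(v_{m+1}+v_{m+3}+\cdots). \tag{4}
$$
*For $a>0$, put $p=4\exp\big(-a^2/(8(\delta(C)+a))\big)$. If $m\ge\delta(C)+a$, then $\mathbb P(M(C)>m)\le p$. If $m\le\delta(C)-a$, then $\mathbb P(M(C)\le m)\le p$.*

**The waist inequality.** Let $\chi_k^2$ denote a chi-squared variable with $k$ degrees of freedom.

**Theorem 2** (Gromov [10]; see also [11, Thm. 1.1]). *For every continuous map $\tau:\mathbb R^n\to\mathbb R^k$, there is a point $t$ in its range such that*
$$
\mathbb P\big(\operatorname{dist}(g,\tau^{-1}(t))>r\big)\le\mathbb P(\chi_k^2>r^2)\qquad\text{for all }r>0 .
$$

The references treat $k\le n$. For $k>n$, take $t=\tau(0)$.

Theorem 1 needs only $k=1$, which follows from Gaussian isoperimetry. Let $t$ be a median of $\tau(g)$. Each of the sets $\{\tau\le t\}$ and $\{\tau\ge t\}$ is farther than $r$ from $g$ with probability at most $\mathbb P(g_1>r)$. A point within distance $r$ of both sets is within distance $r$ of $\{\tau=t\}$, by the intermediate value theorem.

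### B. The Geometry of a Frozen Parameter

Let $\tau(g)$ be the best scale in (3) for a given $g$. A natural way to reverse (3) is to show that $\tau(g)$ concentrates. This calls for information about the subdifferential, because $\tau$ need not have a useful Lipschitz constant.

We look instead at the *fiber* $\tau^{-1}(t)$, the set of vectors for which $t$ is exactly optimal. The loss from using $t$ is nonnegative and vanishes on this fiber. Its curvature in $g$ is at most that of $\|g\|^2$. Hence the loss is at most the squared distance from $g$ to the fiber. By Theorem 2, some fiber is at least as close to a Gaussian vector as a subspace of codimension $k$ is. Only the continuity of $\tau$ is used.

The next definition lists the properties needed to make this argument rigorous. We write $\mathbb R_+^k=[0,\infty)^k$.

**Definition 1 (Admissible cost).** *A function $H:\mathbb R_+^k\times\mathbb R^n\to\mathbb R$ is admissible if*

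*(a) it is continuous and jointly convex;*

*(b) $y\mapsto H(t,y)-\|y\|^2$ is concave for every $t$;*

*(c) $H(t,y)\to\infty$ as $\|t\|\to\infty$, for every $y$.*

*Its excess at $t$ is $\Delta_t(y):=H(t,y)-\min_{t'\in\mathbb R_+^k}H(t',y)$.*

## IV. Main Results

### A. Definitions and Preliminary Results

**Definition 2 (Frozen distance).** *For nonempty closed convex sets $K_1,\dots,K_k\subseteq\mathbb R^n$ and $t\in\mathbb R_+^k$, let*
$$
K(t):=\sum_{i=1}^k t_iK_i,\qquad \mathcal K:=\bigcup_{t\in\mathbb R_+^k}K(t),\qquad
D(t):=\mathbb E\operatorname{dist}(g,K(t))^2,\qquad U:=\inf_{t\in\mathbb R_+^k}D(t).
$$

Two lemmas connect these quantities to recovery and denoising. The first is a direct consequence of (4), and the second is due to Oymak and Hassibi [6]. Appendix A proves both in the generality we need.

**Lemma 1.** *Let $C$ be a convex cone whose closure $\overline C$ is not a subspace. Then $M(C)=M(\overline C)$ almost surely, and $\mathbb E M(C)=\delta(C)+\frac12$.*

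**Lemma 2.** *Let $f$ be closed, proper, and convex, with $K_1:=\partial f(x^\star)\neq\emptyset$. For every $t>0$,*
$$
\sup_{\sigma>0}\sigma^{-2}\,\mathbb E\|\hat x_{t,\sigma}-x^\star\|^2=D(t).
$$
*Consequently, $R(f,x^\star)=U$.*

### B. Recovery and Denoising

**Theorem 3 (Cost of freezing).** *For all nonempty closed convex sets $K_1,\dots,K_k\subseteq\mathbb R^n$,*
$$
\mathbb E\operatorname{dist}(g,\mathcal K)^2\ \le\ U\ \le\ \mathbb E\operatorname{dist}(g,\mathcal K)^2+k. \tag{5}
$$

The sets may be unbounded. The next theorem therefore covers regularizers that include constraints such as nonnegativity.

**Theorem 4 (Recovery and denoising).** *Let $f:\mathbb R^n\to(-\infty,\infty]$ be closed, proper, and convex. Suppose $\partial f(x^\star)\ne\emptyset$ and $x^\star$ does not minimize $f$. With $R=R(f,x^\star)$,*
$$
R-1\le\delta\big(T_f(x^\star)\big)\le R,\qquad \big|\,\mathbb E M(f,x^\star)-R\,\big|\le\tfrac12. \tag{6}
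$$
*Moreover, let $a>0$ and $p=4\exp\big(-a^2/(8(R+a))\big)$.*

1. *If $m\ge R+a$, then (1) recovers $x^\star$ with probability at least $1-p$.*
2. *If $m\le R-1-a$, then (1) recovers $x^\star$ with probability at most $p$.*

Thus, along any sequence of problems with $R\to\infty$, recovery has a sharp threshold at $R$.

### C. Sums of Regularizers

For convex $f_1,\dots,f_k:\mathbb R^n\to\mathbb R$ and $\beta\in\mathbb R_+^k$, define
$$
f_\beta:=\sum_i\beta_if_i,\qquad f_{\max}(x):=\max_i\big(f_i(x)-f_i(x^\star)\big).
$$

**Theorem 5 (Fixed weights).** *Suppose some $x_0$ satisfies $f_i(x_0)<f_i(x^\star)$ for all $i$. Take $K_i=\partial f_i(x^\star)$ in Definition 2. Then $D$ has a minimizer $\beta^\star$. For every realization of the matrix and every $\beta\in\mathbb R_+^k$, we have $M(f_{\max},x^\star)\le M(f_\beta,x^\star)$. Furthermore,*
$$
\mathbb E\big[M(f_{\beta^\star},x^\star)-M(f_{\max},x^\star)\big]\le k. \tag{7}
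$$

No rule for choosing weights, even one that sees both the matrix and the signal, saves more than $k$ measurements on average over $\beta^\star$.

In the setting of [1], $f_1=\|\cdot\|_1$ and $f_2=\|\cdot-w\|_1$. The hypothesis holds when $x^\star_j(x^\star_j-w_j)>0$ for some $j$, which is called a bad component there. A fixed tradeoff parameter then loses at most two measurements on average.

### D. Penalized and Constrained Least Squares

Let $B\in\mathbb R^{m\times n}$, $\mu\in\mathbb R^m$, and $\sigma>0$ be arbitrary, and let $y\sim\mathcal N(\mu,\sigma^2I_m)$. For convex $f_1,\dots,f_k:\mathbb R^n\to\mathbb R$, levels $v\in\mathbb R^k$, and multipliers $\lambda\in\mathbb R_+^k$, consider
$$
x^{\rm c}\in\arg\min\big\{\|y-Bx\|^2:\ f_i(x)\le v_i\ \ \forall i\big\},\qquad
x_\lambda\in\arg\min_x\ \tfrac12\|y-Bx\|^2+\sum_i\lambda_if_i(x).
$$
We assume that these minima are attained for all $y$ and $\lambda$. This holds, for instance, when $B$ is injective and the constraints are feasible.

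**Theorem 6 (Fixed multipliers).** *Suppose some $x_0$ satisfies $f_i(x_0)<v_i$ for all $i$.*

1. *There is a deterministic $\lambda\in\mathbb R_+^k$ such that*
$$
\mathbb P\big(\|Bx_\lambda-Bx^{\rm c}\|>\sigma r\big)\le\mathbb P(\chi^2_k>r^2)\qquad\text{for all }r>0 .
$$
*In particular, $\mathbb E\|Bx_\lambda-Bx^{\rm c}\|^2\le k\sigma^2$.*
2. *The bound $k\sigma^2$ also holds for every $\lambda$ such that $\mathbb Ef_i(x_\lambda)=v_i$ for all $i$.*

Like the optimal $t$ in (2), this $\lambda$ is an oracle choice. It may depend on $\mu$, $\sigma$, $B$, $v$, and the $f_i$, but not on the noise.

## V. Examples and Applications

**Sharpness for one regularizer.** Let $f=\|\cdot\|_1$, and let $x^\star$ have $s$ nonzero entries and $q=\lceil s^{3/4}\rceil$ zero entries. Then
$$
\operatorname{dist}\big(g,t\,\partial f(x^\star)\big)^2=(\zeta-t\sqrt s)^2+W+\sum_{j:\,x_j^\star=0}(|g_j|-t)_+^2 ,
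$$
where $\zeta\sim\mathcal N(0,1)$, $W\sim\chi^2_{s-1}$, and the $g_j$ in the sum are all independent. With $\psi(t):=\mathbb E(|\zeta|-t)_+^2$, we have $D(t)=s(1+t^2)+q\psi(t)$.

The minimizer satisfies $st^\star=q\,\mathbb E(|\zeta|-t^\star)_+$. As $s\to\infty$, it follows that $t^\star\to0$ and $a:=t^\star\sqrt s\to\infty$.

Let $\xi$ be $\zeta$ clipped to $[-a,a]$, and use the random scale $t^\star+\xi/\sqrt s\ge0$. Since $\mathbb E\xi=0$, $\mathbb E\xi^2\le1$, and $\psi''\le2$,
$$
\delta\big(T_f(x^\star)\big)\le a^2+\psi(a)+(s-1)+q\psi(t^\star)+\frac qs
=U-1+\psi(a)+\frac qs .
$$
Together with (6), this gives $U-\delta\to1$ and $R-\mathbb EM\to\frac12$.

In the other direction, take $n=1$, $x^\star=0$, and $f(x)=\max(x,\rho x)$ with $\rho\to\infty$. Here $M=1$ and $\frac12\le R\le D(\rho^{-1/2})\to\frac12$, so $R-\mathbb EM\to-\frac12$. None of the constants in (6) can be improved.

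**Sharpness for several regularizers.** Concatenate $k$ copies of the first example, and let $f_i$ be the $\ell_1$-norm of the $i$th block. Both $U$ and $\mathbb E\operatorname{dist}(g,\mathcal K)^2$ add over the blocks, so the gap in (5) tends to $k$.

Also, $\mathbb EM(f_\beta,x^\star)\ge U-\frac12$ for every $\beta$, by Theorem 4 (or trivially if $\beta=0$). Comparing with (13) below shows that the constant in (7) cannot be smaller than $k-1$.

**Total variation in every dimension.** The formula in [2] concerns a class of signals and uses one tuning parameter for the whole class. We obtain this form for the anisotropic total variation $\mathrm{TV}(x)=\sum_{u\sim u'}|x_u-x_{u'}|$, where the sum runs over the edges of the grid $\{1,\dots,N\}^d$.

Let $\Sigma_N(\varepsilon)$ be the set of nonconstant signals that jump across at most $\varepsilon N^d$ edges. For $f=\mathrm{TV}$, define
$$
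a_N:=N^{-d}\max_{x^\star\in\Sigma_N(\varepsilon)}\mathbb EM(\mathrm{TV},x^\star),\qquad
b_N:=N^{-d}\inf_{t>0}\sup_{x^\star\in\Sigma_N(\varepsilon)}\mathbb E\|\hat x_{t,1}-x^\star\|^2 .
$$

**Corollary 1.** *For all $d\ge1$ and $\varepsilon>0$, the sequences $a_N$ and $b_N$ converge to the same limit $b_\infty$. Suppose $m/N^d\to\alpha$. If $\alpha>b_\infty$, the probability that (1) recovers $x^\star$ tends to $1$, uniformly over $x^\star\in\Sigma_N(\varepsilon)$. If $\alpha<b_\infty$, it tends to $0$ along some sequence of signals in these classes.*

The proof is in Appendix B.

**Trend filtering.** Let $f(x)=\|\nabla^rx\|_1$, where $\nabla^r$ takes $r$th differences and $n\ge2r$. Let $B=I$ and $\mu=x^\star$. Suppose $\nabla^rx^\star$ has $s\ge1$ nonzero entries, and each of the $s+1$ polynomial pieces of $x^\star$ has length at least $cn/(s+1)$. For $v=f(x^\star)$, it is shown in [17, Cor. 2.3] that
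$$
\mathbb E\|x^{\rm c}-x^\star\|^2\le C_r(c)\,\sigma^2(s+1)\log\frac{en}{s+1}. \tag{8}
$$

**Corollary 2.** *Under these assumptions, for every $r\ge1$ there is a deterministic $\lambda$ for which $x_\lambda$ also satisfies (8), with $C_r(c)$ replaced by $2C_r(c)+2$.*

*Proof.* Theorem 6 applies with $k=1$ and $x_0=0$. It gives $\mathbb E\|x_\lambda-x^\star\|^2\le2\,\mathbb E\|x^{\rm c}-x^\star\|^2+2\sigma^2$. ∎

## VI. Proof of Main Results

### A. Auxiliary Result

All four theorems rest on the following lemma.

**Lemma 3.** *Let $H$ be admissible and $y\sim\mathcal N(\mu,\sigma^2I_n)$. There is a deterministic $t^\circ\in\mathbb R_+^k$ such that*
$$
\mathbb P\big(\Delta_{t^\circ}(y)>\sigma^2r^2\big)\le\mathbb P(\chi_k^2>r^2)\qquad\text{for all }r>0. \tag{9}
$$
*In particular, $\mathbb E\Delta_{t^\circ}(y)\le k\sigma^2$.*

*Proof.* **A continuous minimizer.** For $j\ge1$, set
$$
H_j(t,y):=H(t,y)+\|t\|^2/j,\qquad h_j(y):=\min_{t\in\mathbb R_+^k}H_j(t,y).
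$$
The minimum is attained at a unique point $\tau_j(y)$. The function $h_j$ is convex, since it is a partial minimum of a jointly convex function.

The convex function $H$ has an affine minorant $\ell$, and
$$
\ell(\tau_j(y),y)+\|\tau_j(y)\|^2/j\le H(0,y).
$$
Hence $\tau_j$ is bounded on bounded sets. If $y_l\to y$, continuity of $H_j$ implies that every limit point of $\tau_j(y_l)$ minimizes $H_j(\cdot,y)$. By uniqueness, $\tau_j$ is continuous.

**The excess near a fiber.** Suppose $\tau_j(y_0)=t$, and let $\Gamma(y):=H_j(t,y)-h_j(y)$. Then $\Gamma\ge0$ and $\Gamma(y_0)=0$. By property (b) and the convexity of $h_j$, the function $\Gamma(y)-\|y-y_0\|^2$ is finite and concave. It therefore has a supergradient $z$ at $y_0$, so
$$
0\le\Gamma(y_0+u)\le\|u\|^2+z^\top u\qquad\text{for all }u.
$$
Taking $u=-z/2$ shows that $z=0$. Minimizing over $y_0$ in the fiber gives
$$
H_j(t,y)-h_j(y)\le\operatorname{dist}\big(y,\tau_j^{-1}(t)\big)^2 \tag{10}
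$$
for all $y$ and all $t$ in the range of $\tau_j$.

**Selecting the fiber.** Apply Theorem 2 to the map $g\mapsto\tau_j(\mu+\sigma g)$, and call the resulting point $t_j$. By (10), the function $\Gamma_j:=H_j(t_j,\cdot)-h_j$ satisfies
$$
\mathbb P\big(\Gamma_j(y)>\sigma^2r^2\big)\le\mathbb P(\chi_k^2>r^2)\qquad\text{for all }r>0. \tag{11}
$$

**Removing the quadratic term.** We have $\Gamma_j(y)\ge H(t_j,y)-H(0,y)$. If $\|t_j\|\to\infty$ along a subsequence, property (c) forces $\Gamma_j(y)\to\infty$ along it for every $y$. This contradicts (11) with $r=1$. So a subsequence of $(t_j)$ converges to some $t^\circ$.

Since $h_j(y)$ decreases to $\min_tH(t,y)$, the functions $\Gamma_j$ converge pointwise to $\Delta_{t^\circ}$ along that subsequence. Fatou's lemma and (11) give (9). Integrating the tail gives the bound on the mean. ∎

### B. Proof of Theorem 3

The first inequality in (5) holds because $K(t)\subseteq\mathcal K$.

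For the second, let $K_i^{(j)}:=K_i\cap\{z:\|z\|\le j\}$, with $j$ large enough that these compact convex sets are nonempty. Put
$$
K^{(j)}(t):=\sum_it_iK_i^{(j)},\qquad H^{(j)}(t,y):=\operatorname{dist}\big(y,K^{(j)}(t)\big)^2+\|t\|^2/j .
$$

**Admissibility.** For a convex set $S$ and $a,b\ge0$, we have $aS+bS=(a+b)S$. Hence $\{(t,z):t\in\mathbb R_+^k,\ z\in K^{(j)}(t)\}$ is convex, and so $H^{(j)}$ is jointly convex. It is continuous because $t\mapsto K^{(j)}(t)$ is Lipschitz in the Hausdorff metric. The function
$$
\operatorname{dist}\big(y,K^{(j)}(t)\big)^2-\|y\|^2=\min_{z\in K^{(j)}(t)}\big(\|z\|^2-2y^\top z\big)
$$
is concave in $y$, which gives (b). The quadratic term gives (c).

**Passing to the limit.** By Lemma 3 and the inclusion $K^{(j)}(t)\subseteq K(t)$, there is a $t^\circ$ such that
$$
U\le\mathbb EH^{(j)}(t^\circ,g)\le\mathbb E\min_tH^{(j)}(t,g)+k. \tag{12}
$$
Each point of $\mathcal K$ lies in $K^{(j)}(t)$ for some fixed $t$ and all large $j$. Therefore $\min_tH^{(j)}(t,g)$ decreases to $\operatorname{dist}(g,\mathcal K)^2$. It is bounded by $H^{(j)}(0,g)=\|g\|^2$, so dominated convergence in (12) proves (5). ∎

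### C. Proof of Theorem 4

Let $T=T_f(x^\star)$ and $K_1=\partial f(x^\star)$. Proposition 1 gives $\delta(T)=\mathbb E\operatorname{dist}(g,\mathcal K)^2$, and Lemma 2 gives $R=U$. Theorem 3 with $k=1$ now yields $R-1\le\delta(T)\le R$.

Choose $u\in K_1$ and $z$ with $f(x^\star+z)<f(x^\star)$. Then $z\in T$ and $u^\top z<0$, whereas $u^\top z'\le0$ for all $z'\in\overline T$. Hence $-z\notin\overline T$, and $\overline T$ is not a subspace. Lemma 1 gives $\mathbb EM(f,x^\star)=\delta(T)+\frac12$, which completes (6).

The probability bounds follow from Proposition 2 applied to $\overline T$, using $M(T)=M(\overline T)$ almost surely and $R-1\le\delta(T)\le R$. ∎

### D. Proof of Theorem 5

The point $x^\star$ does not minimize $f_{\max}$. Thus the compact set $\partial f_{\max}(x^\star)=\operatorname{conv}\bigcup_iK_i$ does not contain $0$. It follows that $\operatorname{dist}(0,K(t))\ge c\|t\|_1$ for some $c>0$. So the continuous function $D$ is coercive and has a minimizer $\beta^\star$.

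The cone generated by $\partial f_{\max}(x^\star)$ is $\mathcal K$. As in the proof of Theorem 4,
$$
\mathbb EM(f_{\max},x^\star)=\mathbb E\operatorname{dist}(g,\mathcal K)^2+\tfrac12. \tag{13}
$$
If $f_{\max}(x)\le0$, then $f_\beta(x)\le f_\beta(x^\star)$. Hence $T_{f_{\max}}(x^\star)\subseteq T_{f_\beta}(x^\star)$, which proves the comparison for every matrix.

For $\beta\ne0$, the point $x^\star$ does not minimize $f_\beta$, and $\partial f_\beta(x^\star)=K(\beta)$. Proposition 1 and Lemma 1 give
$$
\mathbb EM(f_\beta,x^\star)\le D(\beta)+\tfrac12. \tag{14}
$$
This also holds for $\beta=0$, where $M=n=D(0)$. Subtract (13) from (14) at $\beta=\beta^\star$ and apply Theorem 3 to obtain (7). ∎

### E. Proof of Theorem 6

Define
$$
L(x,\lambda,y):=\|y-Bx\|^2+2\sum_i\lambda_i\big(f_i(x)-v_i\big),\qquad Q(\lambda,y):=\min_xL(x,\lambda,y),
$$
and let $H(\lambda,y):=\|y\|^2-Q(\lambda,y)$.

**Admissibility.** We can write
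$$
H(\lambda,y)=\sup_x\Big\{2y^\top Bx-\|Bx\|^2-2\sum_i\lambda_i\big(f_i(x)-v_i\big)\Big\}.
$$
This is a supremum of affine functions of $(\lambda,y)$, so it is convex and lower semicontinuous. It is finite on the polyhedron $\mathbb R_+^k\times\mathbb R^m$, and hence continuous there [21, Thms. 10.2 and 20.5].

Since $L$ is convex in $(x,y)$, the function $Q$ is convex in $y$, which gives (b). Taking $x=x_0$ in the supremum gives (c).

**The excess controls the distance.** The point $x_0$ satisfies Slater's condition, so $\max_\lambda Q(\lambda,y)=\|y-Bx^{\rm c}\|^2$. Therefore
$$
\Delta_\lambda(y)=\|y-Bx^{\rm c}\|^2-Q(\lambda,y)\ \ge\ L(x^{\rm c},\lambda,y)-L(x_\lambda,\lambda,y)\ \ge\ \|Bx^{\rm c}-Bx_\lambda\|^2. \tag{15}
$$
The first inequality uses the feasibility of $x^{\rm c}$. For the second, note that $x\mapsto L(x,\lambda,y)-\|B(x-x_\lambda)\|^2$ is convex and has the same directional derivatives at $x_\lambda$ as $L$. It is therefore minimized at $x_\lambda$. Part 1 follows from (15) and Lemma 3.

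**Constraints met on average.** Let $\lambda^\circ$ be the point given by Lemma 3. For any $\lambda$, the bound $Q(\lambda^\circ,y)\le L(x_\lambda,\lambda^\circ,y)$ implies
$$
\Delta_\lambda(y)\le\Delta_{\lambda^\circ}(y)+2\sum_i(\lambda_i^\circ-\lambda_i)\big(f_i(x_\lambda)-v_i\big).
$$
Under the hypothesis of part 2, the sum has mean zero. Hence $\mathbb E\Delta_\lambda(y)\le k\sigma^2$, and (15) completes the proof. ∎

## Appendix A. Proofs of Lemmas 1 and 2

**Lemma 1.** Suppose first that $C$ is closed. Formula (4) with $m=0$ says that the odd intrinsic volumes sum to $\frac12$. Summing (4) over $m$ gives
$$
\mathbb EM(C)=\sum_j2\lceil j/2\rceil v_j=\sum_jjv_j+\sum_{j\text{ odd}}v_j=\delta(C)+\tfrac12 .
$$

In general, take a dense sequence in $C$, and let $C_j$ be the convex cone generated by its first $j$ terms. These cones are closed and increasing, and their union is dense in $\overline C$. For large $j$ they are not subspaces, since otherwise $\overline C$ would be one. Monotone convergence gives $\delta(C_j)\to\delta(\overline C)=\delta(C)$.

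Now $M(C_j)\le M(C)\le M(\overline C)$, and the means of the two outer terms have the same limit $\delta(C)+\frac12$. Both claims follow. ∎

**Lemma 2.** Let $e=(\hat x_{t,\sigma}-x^\star)/\sigma$. Optimality in (2) means that $g-e\in t\,\partial f(\hat x_{t,\sigma})$. By monotonicity of the subdifferential, $(g-e-u)^\top e\ge0$ for every $u\in tK_1$. Thus $\|e\|\le\operatorname{dist}(g,tK_1)$.

As $\sigma\to0$, we get $\hat x_{t,\sigma}\to x^\star$. The graph of $\partial f$ is closed, so every limit point $e_0$ of $e$ satisfies $g-e_0\in tK_1$. Hence $\|e\|\to\operatorname{dist}(g,tK_1)$, and dominated convergence proves the first claim.

Finally, fix $u\in K_1$. Then $D(t)\le n+t^2\|u\|^2$, which tends to $n=D(0)$ as $t\to0$. Excluding $t=0$ therefore does not change the infimum of $D$. ∎

## Appendix B. Proof of Corollary 1

Write $D_x(t)=\mathbb E\operatorname{dist}(g,t\,\partial\mathrm{TV}(x))^2$. This function is convex in $t$ and depends only on the signs of the jumps of $x$. Since TV is homogeneous and the class is invariant under scaling, Lemma 2 gives $N^db_N=\inf_t\max_xD_x(t)$. Theorem 4 gives
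$$
\Big|N^da_N-\max_x\inf_tD_x(t)\Big|\le\tfrac12, \tag{16}
$$
where $x$ ranges over $\Sigma_N(\varepsilon)$ and $t>0$. Hence $a_N\le b_N+o(1)$. Both sequences lie in $[0,1]$, so it suffices to prove that $\liminf_Na_N\ge\limsup_Lb_L$.

**A least favorable mixture.** Fix a large $L>d/\varepsilon$, and put $\theta=1-d/(\varepsilon L)$. Let $x_1,\dots,x_J$ represent the sign patterns in $\Sigma_L(\varepsilon)$. By the minimax theorem [23], there is a probability vector $(p_j)$ such that
$$
\sum_jp_jD_{x_j}(t)\ge L^db_L\qquad\text{for all }t>0 .
$$

**Realizing the mixture by one signal.** Cut the grid of side $N$ into blocks of side $L$, allowing incomplete blocks at the boundary. Color the blocks as a checkerboard. Place $x_j$ in $n_j:=\lfloor\theta p_j(N/L)^d/2\rfloor$ interior black blocks and in $n_j$ interior white blocks. This is possible for large $N$ because $\theta<1$.

Fill the other blocks with zeros. Then add a constant to all black blocks, large enough that every black value exceeds every white value. The resulting signal $X$ has at most $(\theta\varepsilon+d/L)N^d=\varepsilon N^d$ jumps, so $X\in\Sigma_N(\varepsilon)$.

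Every edge between two blocks is a jump, so $\partial\mathrm{TV}(X)$ is a product over the blocks. An interior block holding $x_j$ contributes the factor $\partial\mathrm{TV}(x_j)+\nu$ if it is black, and $\partial\mathrm{TV}(x_j)-\nu$ if it is white. Here $\nu_u$ is the number of neighbors of $u$ outside its block.

For any convex set $S$,
$$
\operatorname{dist}(g-t\nu,S)^2+\operatorname{dist}(g+t\nu,S)^2\ge2\operatorname{dist}(g,S)^2 .
$$
Pairing black and white copies of each $x_j$, and discarding the other blocks, we obtain
$$
D_X(t)\ge\sum_j2n_jD_{x_j}(t)\ge(1-o(1))\,\theta N^db_L ,
$$
where the $o(1)$ term does not depend on $t$. By (16), $\liminf_Na_N\ge\theta b_L$. Letting $L\to\infty$ proves that both sequences converge to the same limit.

Finally, $\max_xR(\mathrm{TV},x)=(b_\infty+o(1))N^d$ by (16) and Lemma 2. The two statements about recovery follow from Theorem 4 with $a=|\alpha-b_\infty|N^d/2$. ∎
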